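\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\FtSp}{\mathit{FtSp}}
\newcommand{\Greedy}{\mathit{Greedy}}
\newcommand{\StarSp}{\mathit{StarSp}}
\newcommand{\LightFtSp}{\mathit{LightFtSp}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}~}

\title{Light-Weight Fault-Tolerant Spanners with Optimal\\ Dependence on the Number of Edge Faults}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every weighted $n$-vertex graph has a spanner of stretch $(2k-1)(1+\eps)$ whose weight is $O(n^{1/k})$ times that of a minimum spanning tree, for any constant $\eps>0$. Bodwin, Dinitz, Koranteng and Wang \cite{BDKW25} extended this theory to spanners that tolerate $f$ edge faults. They compare the spanner with the lightest subgraph that preserves connectivity under $2f$ faults, and show that no smaller number of faults gives a useful benchmark. They placed the resulting \emph{$2f$-competitive lightness} between $\Omega(f^{-1/k}\cdot n^{1/k})$, under the girth conjecture, and $O(f^{1/2}\cdot n^{1/k})$. In randomized polynomial time they achieved $O(f\cdot n^{1/k})$. It was not known whether the true bound grows or shrinks with $f$.

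We show that the lower bound is the right one. We give a deterministic polynomial-time algorithm that, for any simple weighted graph, builds an $f$-edge-fault-tolerant $((2k-1)(1+\eps))$-spanner with $2f$-competitive lightness $O(\eps^{-1}\cdot (n/f)^{1/k})$. More generally, for fixed $k$, small fixed $\eps$, and every benchmark parameter $g\ge 2f$, we determine the optimal lightness up to a constant factor in terms of two extremal functions of unweighted graphs. This characterization does not assume the girth conjecture. These results settle an open problem of \cite{BDKW25}.
\end{abstract}

\section{Introduction}

\noindent{\bf 1.1~ Lightness under Edge Faults.}~
Let $G=(V,E)$ be an undirected $n$-vertex graph with positive edge weights $w$. Graphs are simple unless we say otherwise. A spanning subgraph $H$ is a \emph{$t$-spanner} of $G$ if $\dist_H(u,v)\le t\cdot\dist_G(u,v)$ for all $u,v\in V$. Its \emph{lightness} is $w(H)$ divided by the weight of a minimum spanning forest of $G$. Alth\"ofer et al.\ \cite{ADDJS93} proved that stretch $2k-1$ is attainable with $O(n^{1+1/k})$ edges. A sequence of papers \cite{CDNS92,ES12,ENS15,CW18,LS23,Bod25} led to the analogous bound on weight, namely lightness $O(\eps^{-1}\cdot n^{1/k})$ for stretch $(2k-1)(1+\eps)$. The exponent $1/k$ is optimal under Erd\H{o}s' girth conjecture, which asserts that there are graphs with $\Omega(n^{1+1/k})$ edges and girth greater than $2k$. The conjecture is known for $k=1,2,3,5$.

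The subgraph $H$ is an \emph{$f$-edge-fault-tolerant} ($f$-EFT) $t$-spanner if $H\setminus F$ is a $t$-spanner of $G\setminus F$ for every set $F$ of at most $f$ edges. Chechik et al.\ \cite{CLPR10} introduced such spanners for general graphs, and their number of edges has been studied closely since then \cite{DK11,BDPV18,BP19,BDR21,BDR22}.

Their weight was first bounded by Bodwin, Dinitz, Koranteng and Wang \cite{BDKW25}. A spanning tree is not a useful benchmark here: a triangle with one very heavy edge is its own only $1$-EFT spanner. Call $Q\subseteq G$ a \emph{$g$-preserver} if $Q\setminus F$ and $G\setminus F$ have the same connected components whenever $|F|\le g$. Let $\opt_g(G)$ be the least weight of a $g$-preserver. The \emph{$g$-competitive lightness} of $H$ is $w(H)/\opt_g(G)$, and $g$ is the \emph{competition parameter}.

It is shown in \cite{BDKW25} that $g=2f$ is a threshold. For $g=2f-1$ and fixed $f$ and $k$, the competitive lightness may have to be linear in $n$. For $g=2f$, constant $\eps$ and stretch $(2k-1)(1+\eps)$, an exponential-time greedy algorithm achieves $O(f^{1/2}\cdot n^{1/k})$, and a randomized polynomial-time algorithm achieves $O(f\cdot n^{1/k})$. For $g=(2+\eta)f$ the bound improves to $O_\eta(n^{1/k})$. In both settings the lower bound is $\Omega((n/f)^{1/k})$. About the case $g=2f$, the authors of \cite{BDKW25} remark:

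\begin{quote}
\emph{``Note that it remains open whether $2f$-competitive lightness should correlate positively or negatively with $f$. This is an important gap, which we hope can be closed by future work.''}
\end{quote}

We close this gap. Our algorithm builds an $f$-EFT $((2k-1)(1+\eps))$-spanner with $2f$-competitive lightness
\[
O\bigl(\eps^{-1}\cdot (n/f)^{1/k}\bigr)
\]
and $O(f^{1-1/k}\cdot n^{1+1/k})$ edges (Corollary \ref{cor:main}). The hidden constants are absolute, and the algorithm is deterministic and runs in polynomial time. Thus the correlation is negative. The bound improves on the previous existential bound by a factor of $f^{1/2+1/k}$, and on the previous polynomial-time bound by a factor of $f^{1+1/k}$. Since $\opt_g$ is nondecreasing in $g$, it closes the gap for $g=(2+\eta)f$ as well. Table \ref{tab} compares the bounds.

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{|c||c|c|c|}
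\hline
source & parameter $g$ & competitive lightness & construction\\
\hline\hline
\cite{BDKW25} & $2f$ & $O(f^{1/2}\cdot n^{1/k})$ & exponential time\\ \hline
\cite{BDKW25} & $2f$ & $O(f\cdot n^{1/k})$ & randomized polynomial time\\ \hline
\cite{BDKW25} & $(2+\eta)f$ & $O(n^{1/k})$ & randomized polynomial time\\ \hline
\cite{BDKW25} & $2f$ or $(2+\eta)f$ & $\Omega((n/f)^{1/k})$ & lower bound\\ \hline\hline
{\bf This paper} & {\boldmath $2f$} & {\boldmath $O((n/f)^{1/k})$} & {\bf deterministic polynomial time}\\ \hline
\end{tabular}
\end{center}
\caption{\label{tab}\small Bounds for $f$-EFT spanners of stretch $(2k-1)(1+\eps)$, with $\eps$ and $\eta$ constant. The lower bound assumes $\eps\le 1/k$ and the girth conjecture.}
\end{table}

\head{1.2~ Larger Competition Parameters and Multigraphs.}
Our construction works for every $g\ge 2f$, and its optimality can be expressed without any conjecture. Let $\gamma(x)$ be the maximum number of edges in an $x$-vertex graph of girth greater than $2k$, and put $\beta(x)=\gamma(x)/x$. Let $\sigma^*=\sigma^*(n,f,k)$ be the least number such that every \emph{unweighted} graph on $n'\le n$ vertices has an $f$-EFT $(2k-1)$-spanner with at most $\sigma^*\cdot n'$ edges. For fixed $0<\eps<\frac1{2k-1}$ and all $2f\le g\le n/4$, we prove that the optimal $g$-competitive lightness is
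\[
\Theta\left(1+\frac{f\cdot\beta(\lceil n/g\rceil)+\sigma^*}{g}\right)
\]
(Theorem \ref{th:tight}). Hence, apart from the dependence on $\eps$, the weighted problem reduces to questions about unweighted graphs.

The gain of $f^{-1/k}$ requires the graph to be simple. For multigraphs we show that the optimal $2f$-competitive lightness equals the optimal lightness without faults, up to an absolute constant, for every stretch $t$ (Theorem \ref{th:multi} and Lemma \ref{lm:lbmulti}).

\head{1.3~ Our Techniques.}
We build on the transformation of Elkin and Solomon \cite{ES12}, which extends to graphs a transformation for metrics by Chandra et al.\ \cite{CDNS92}. It turns a spanning tree into a Hamiltonian path and cuts the path into short intervals. Each edge is replaced by a \emph{representative edge} between two intervals, and a black-box spanner algorithm runs on the resulting auxiliary graph. The selected edges are mapped back to their \emph{source edges}, which are glued into paths through the tree. In \cite{ES12} the purpose is speed. We use the transformation to shrink the number of vertices seen by the black box from $n$ to about $n/f$.

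Consider $g=2f$. As in \cite{BDKW25}, we pack $2f+1$ forests into a preserver $Q$, using each edge at most twice. We cut each tree of each forest into about $n/f$ intervals and build a light spanner of the auxiliary graph. Following the peeling idea of Chechik et al.\ \cite{CLPR10}, source edges chosen for one forest are withheld from later forests. Then $f$ faults damage at most $2f$ of the $2f+1$ structures.

The difficulty is that a forest can only serve edges that are much heavier than its intervals are long. The forests may have very different weights, and the count above has no slack: losing a single forest breaks it. Suppose that $b$ forests cannot serve some weight class. We replace them by a structure that takes $O(b\cdot(n/f)^{1+1/k})$ edges of the class. This structure withstands $f$ faults in $Q$, but only $b-1$ faults among its own edges. That is enough, since a fault set that spends $b$ faults there has too few left to damage the remaining forests.

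The replacement applies the same transformation with stars in place of intervals. In a simple graph, a vertex with about $3f/2$ short edges has that many distinct close neighbors. So about $n/f$ random centers represent it with constant probability, even after $f$ faults. Vertices with fewer short edges are expensive for $Q$. They represent themselves, and $Q$ pays for the additional spanner edges.

Clustering around sampled neighbors is a familiar device \cite{BS07,Par22}. Fault tolerance from a family of sampled subgraphs is due to Dinitz and Krauthgamer \cite{DK11}, and testing edges greedily against such a family is due to Bodwin, Dinitz and Robelle \cite{BDR21}. The analysis in \cite{BDKW25} also distinguishes faults inside and outside $Q$. The new ingredients are the star structure with two separate fault budgets and its use as a substitute for the missing forests.

\head{1.4~ Related Work.}
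Fault-tolerant spanners originated in geometry \cite{LNS98}. In Euclidean and doubling metrics all pairs of points are available as edges, and the minimum spanning tree remains a valid benchmark; see \cite{CZ04,LST23}. Recent work on fault-tolerant $(\alpha,\beta)$-spanners \cite{PPT26} concerns the number of edges. We know of no earlier improvement on the lightness bounds of \cite{BDKW25}.

\head{1.5~ Organization.}
Section 2.1 describes the basic algorithm, and Section 2.2 analyzes it. Section 3 contains two variants. Section 4 proves the matching lower bounds.

\head{1.6~ Preliminaries.}
Throughout, $f,k\ge1$ and $g\ge 2f$ are integers, and $0<\eps\le1$. For claims on running time the weights are rational. We use the Moore bound $\gamma(x)=O(x^{1+1/k})$ and the following results. All the algorithms in them are deterministic.

\begin{theorem}[\cite{Jain01,DKK22}; preservers]\label{th:pres}
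A $g$-preserver $Q$ with $w(Q)\le 2\cdot\opt_g(G)$ can be computed in polynomial time.
\end{theorem}

\noindent{\bf Remark:}
A subgraph $Q$ is a $g$-preserver if and only if the endpoints of every edge outside $Q$ are $(g+1)$-edge-connected in $Q$. In particular, the union of $g+1$ spanning forests, removed from a graph one after another, is a $g$-preserver of that graph. Applying this to $Q$, we may assume that $Q$ has at most $(g+1)\cdot n$ edges.

\begin{theorem}[\cite{CS09}, in the form used in \cite{BDKW25}; forest packing]\label{th:pack}
In any multigraph $Q$ one can find, in polynomial time, $g+1$ forests with the following properties. Every edge lies in at most two of the forests. Any two vertices that are $(g+1)$-edge-connected in $Q$ are connected in each of the forests.
\end{theorem}

\noindent{\bf Remark:}
This is the Steiner forest packing theorem for Eulerian graphs, applied to $Q$ with every edge doubled.

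\begin{theorem}[\cite{ADDJS93,LS23,Bod25}; light spanners]\label{th:light}
For any weighted graph on $x$ vertices and any $0<\delta\le1$, the greedy algorithm builds in polynomial time a $((2k-1)(1+\delta))$-spanner with $O(x^{1+1/k})$ edges and lightness $O(x^{1/k}/\delta)$.
\end{theorem}

\begin{theorem}[\cite{BDR21}; sparse fault-tolerant spanners]\label{th:sparse}
For any weighted graph on $x$ vertices, an $f$-EFT $(2k-1)$-spanner with $O(f^{1-1/k}\cdot x^{1+1/k})$ edges can be computed in polynomial time.
\end{theorem}

\noindent{\bf Remark:}
The theorem in \cite{BDR21} is about $f$ vertex faults, which implies the statement above. Indeed, if an edge $(u,v)$ of a simple graph survives, then every faulty edge has an endpoint outside $\{u,v\}$, and we may fail that endpoint instead.

\medskip
We call the algorithm of Theorem \ref{th:light} Algorithm $\Greedy$. Algorithm $\FtSp$ denotes any algorithm that, given a weighted graph on $n'\le n$ vertices, returns an $f$-EFT $(2k-1)$-spanner with at most $\sigma\cdot n'$ edges. Theorem \ref{th:sparse} provides one with $\sigma=O(f\cdot(n/f)^{1/k})$.

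\section{The Basic Construction}

\subsection{The Algorithm}

We now describe Algorithm $\LightFtSp$. We assume $g\le n$, as otherwise $G$ is its own only $g$-preserver.

Compute a $g$-preserver $Q$ by Theorem \ref{th:pres}. Let $R$ be the set of edges outside $Q$, and let $U$ be the set of their endpoints. If $R$ is empty, return $Q$. Otherwise set
\[
\delta=\eps/7,\qquad N=\lceil n/g\rceil,\qquad L=w(Q)/g .
\]

\head{Forests.}
Apply Theorem \ref{th:pack} to $Q$, and keep the $2f+1$ lightest forests $T_1,\dots,T_{2f+1}$. Each of them connects the endpoints of every edge of $R$, and
\begin{equation}\label{eq:forests}
\sum_{i=1}^{2f+1}w(T_i)~\le~\frac{2f+1}{g+1}\cdot 2w(Q)~\le~6fL .
\end{equation}
The \emph{interval length} of $T_i$ is $\mu_i=2w(T_i)/N$.

\head{Close neighbors.}
Every $v\in U$ has at least $g+1$ incident edges in $Q$. Consider the $\lceil 3g/4\rceil$ lightest of them. Let $\Gamma(v)$ be the set of their other endpoints, and let $\rho(v)$ be the largest of their weights. Since $G$ is simple, $3g/4\le|\Gamma(v)|\le g$. At least $g/4$ edges of $Q$ at $v$ have weight at least $\rho(v)$, so
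\begin{equation}\label{eq:rho}
\sum_{v\in U}\rho(v)~\le~\frac{2w(Q)}{g/4}~=~8L .
\end{equation}

\head{Levels.}
For $j\ge1$ let $\tau_j=2^{j-1}\cdot L/n$. Let $E_0$ consist of the edges of $R$ of weight at most $\tau_1/\delta$. For $j\ge1$, let $E_j$ consist of the edges of $R$ with weight in $(\tau_j/\delta,\,2\tau_j/\delta]$. Thus $\tau_j<\delta\cdot w(e)$ for every $e\in E_j$. For $j\ge 1$ we use the following terms.
\begin{itemize}
\item The forest $T_i$ \emph{serves} level $j$ if $\mu_i\le\tau_j$. We write $b_j$ for the number of forests that do not serve level $j$. Note that $b_j\le 2f+1\le 3f$.
\item A vertex $v\in U$ is \emph{rich} at level $j$ if $\rho(v)\le\tau_j$, and \emph{poor} otherwise. We write $n_j$ for the number of poor vertices.
\end{itemize}

\head{Procedure $\StarSp$.}
The input is a level $j\ge1$, a set $B$ of at most $N$ poor vertices, and a set $E'\subseteq E_j$ of edges all of whose poor endpoints lie in $B$. The output is a set $A\subseteq E'$. If $b_j=0$ then $A=\emptyset$. Otherwise the procedure runs as follows.
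\begin{enumerate}
\item Let $p$ be the power of two in $(\frac1{8g},\frac1{4g}]$. Construct a uniform sample space $\mathcal S$ of size $O(n^3)$ that carries $2n$ three-wise independent bits $X_v,Y_v$ ($v\in V$), with $\Pr[X_v=1]=p$ and $\Pr[Y_v=1]=1/16$. (Evaluate a random polynomial of degree at most two at $2n$ points of a binary field with between $16n$ and $32n$ elements, and derive one bit from each value.)

\item For each point $s\in\mathcal S$, call $C_s=\{v: X_v(s)=1\}$ the set of \emph{centers}, and define \emph{representatives} as follows. A vertex $v\in B$ has $r_s(v)=v$. Suppose $v$ is rich, $Y_v(s)=1$ and $\Gamma(v)\cap C_s\neq\emptyset$. Then $r_s(v)$ is an arbitrary vertex of $\Gamma(v)\cap C_s$, and the edge $(v,r_s(v))$ is called a \emph{link} of $s$. No other vertex has a representative. Every link is an edge of $Q$ of weight at most $\tau_j$.

\item Put $h=|\mathcal S|^2$. For each ordered pair $(s,s')\in\mathcal S^2$ create $2^{22}\cdot b_j$ \emph{layers}, so that there are $2^{22}\cdot b_j\cdot h$ layers in total. A layer of $(s,s')$ is a bipartite graph, initially without edges. Its left side is a copy of $B\cup C_s$, and its right side is a disjoint copy of $B\cup C_{s'}$.

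Orient each edge of $E'$ arbitrarily. If $r_s(u)$ and $r_{s'}(v)$ both exist, then the \emph{representative edge} of $e=(u,v)$ in the layer joins the left copy of $r_s(u)$ to the right copy of $r_{s'}(v)$. We call $e$ its \emph{source edge}.

\item Scan $E'$ in nondecreasing order of weight. The current edge $e$ is \emph{open} in a layer if it has a representative edge there, and the layer has no path of at most $2k-1$ edges between the ends of that representative edge. If $e$ is open in at least $h$ layers, add $e$ to $A$ and insert its representative edge into exactly $h$ of these layers. Otherwise skip $e$.
\end{enumerate}

Algorithm $\LightFtSp$ has two phases.

\head{Phase 1 (stars).}
Let $E_0^*$ be the output of Algorithm $\FtSp$ on $(V,E_0)$. For each $j\ge1$ with $E_j\ne\emptyset$, do the following.
\begin{enumerate}
\item Run Algorithm $\FtSp$ on the graph formed by the $n_j$ poor vertices and the edges of $E_j$ between them.
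\item Split the poor vertices into $1+\lfloor n_j/N\rfloor$ \emph{blocks} of at most $N$ vertices each; a block may be empty. Every edge of $E_j$ not treated in step 1 has at most one poor endpoint. Assign it to the block of that endpoint, or to the first block if it has none.
\item For each block $B$, run Procedure $\StarSp$ on $j$, $B$ and the edges assigned to $B$.
\end{enumerate}
Let $E_j^*$ be the set of all edges returned at level $j$ (so $E_j^*=\emptyset$ if $E_j=\emptyset$).

\head{Phase 2 (intervals).}
Initialize a \emph{pool} to $\bigcup_{j\ge1}(E_j\setminus E^*_j)$. For $i=1,\dots,2f+1$, perform the following steps for each tree $T$ of the forest $T_i$.
\begin{enumerate}
\item List the vertices of $T$ in preorder. Place them on a line, with consecutive vertices separated by their distance in $T$. The resulting Hamiltonian path has length at most $2w(T)\le N\mu_i$, so we can cut it into at most $N$ intervals of length at most $\mu_i$. The representative $r(v)$ of a vertex $v$ is the first vertex of its interval. Any two vertices of one interval are at distance at most $\mu_i$ in $T$.

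\item Form an auxiliary graph on the representatives. Join consecutive representatives by a \emph{backbone edge}, whose weight is their distance in $T$. Next, consider each pool edge $e=(u,v)$ whose endpoints lie in $T$ and whose level is served by $T_i$. If $r(u)\ne r(v)$, add a representative edge $(r(u),r(v))$ with weight $w(e)+2\mu_i$ and source edge $e$. Among parallel edges keep only a lightest one.

\item Run Algorithm $\Greedy$ on the auxiliary graph with stretch $(2k-1)(1+\delta)$.
\end{enumerate}
Let $S_i$ be the set of source edges of all representative edges that Algorithm $\Greedy$ selects in iteration $i$. Remove $S_i$ from the pool before the next iteration.

\medskip
The algorithm returns the spanning subgraph
\[
H~=~Q\,\cup\,\bigcup_{j\ge0}E_j^*\,\cup\,\bigcup_{i=1}^{2f+1}S_i .
\]

\subsection{The Analysis}

\noindent{\bf 2.2.1~ Stretch.}~
Fix a set $F$ of at most $f$ edges. We begin with a single call to Procedure $\StarSp$ with $b_j\ge1$. A point $s\in\mathcal S$ is \emph{good} for a vertex $u$ if $r_s(u)$ exists and no link of $s$, anywhere in the graph, belongs to $F$.

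\begin{lemma}\label{lm:good}
If $u$ is rich or belongs to $B$, then at least a $2^{-11}$ fraction of the points of $\mathcal S$ are good for $u$.
\end{lemma}
\begin{proof}
There are at most $2f\le g$ ordered pairs $(z,y)$ whose two vertices are joined by an edge of $F$. Call such a pair \emph{bad} if $Y_z=X_y=1$. If no pair is bad, then no link belongs to $F$. Some pair is bad with probability at most $gp\le1/4$, which settles the case $u\in B$.

Now let $u$ be rich, and let $K=\{c\in\Gamma(u):(u,c)\notin F\}$. Then $|K|\ge 3g/4-f\ge g/4$. For $c\in K$, let $\mathcal A_c$ be the event that
\begin{itemize}
\item[(i)] $Y_u=X_c=1$,
\item[(ii)] $X_y=0$ for all $y\in\Gamma(u)\setminus\{c\}$, and
\item[(iii)] no pair is bad.
\end{itemize}
These events are pairwise disjoint, and each of them makes the point good for $u$.

Condition on (i), which has probability $p/16$. By three-wise independence, each of the other bits keeps its marginal distribution. Hence (ii) fails with probability at most $gp\le1/4$. A pair $(z,y)$ with $y\ne c$ is bad with probability at most $p$, so these pairs contribute at most $gp\le 1/4$ in total. In a pair $(z,c)$ we have $z\ne u$, because $(u,c)\notin F$. Such a pair is therefore bad with probability $1/16$. The number of these pairs is $\deg_F(c)$, the number of edges of $F$ at $c$. Since $\sum_c\deg_F(c)\le2f\le g$, we get
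\[
\sum_{c\in K}\Pr[\mathcal A_c]~\ge~\frac p{16}\sum_{c\in K}\left(\frac12-\frac{\deg_F(c)}{16}\right)~\ge~\frac p{16}\left(\frac g8-\frac g{16}\right)~=~\frac{pg}{256}~>~2^{-11}. \qedhere
\]
\end{proof}

The next lemma expresses the two fault budgets. It limits the faults in $A$, but allows all $f$ faults to fall in $Q$.

\begin{lemma}\label{lm:star}
Suppose that $|F\cap A|<b_j$. Then for every $e=(u,v)\in E'\setminus A$, the graph $(Q\cup A)\setminus F$ contains a $u$--$v$ walk of length at most $(2k-1)(1+\eps)\cdot w(e)$.
\end{lemma}
\begin{proof}
Consider the layers of the pairs $(s,s')$ such that $s$ is good for $u$ and $s'$ is good for $v$. By Lemma \ref{lm:good} there are at least $b_j\cdot h$ such layers, and $e$ has a representative edge in each of them. Since $e$ was skipped, it was open in at most $h-1$ layers. At most $(b_j-1)\cdot h$ layers ever receive an edge whose source edge is in $F$. So one of the layers under consideration is of neither kind.

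When $e$ was scanned, this layer had a path of at most $2k-1$ edges between the copies of $r_s(u)$ and $r_{s'}(v)$. Each edge of the path has a source edge $e'=(u',v')\in A\setminus F$ with $w(e')\le w(e)$. Replace it by the walk $r_s(u'),u',v',r_{s'}(v')$, traversed in the appropriate direction. This walk consists of $e'$ and at most two links. At most two more links attach $u$ and $v$ to the ends. No link of $s$ or $s'$ is in $F$, so we obtain a $u$--$v$ walk in $(Q\cup A)\setminus F$. Its length is at most
\[
(2k-1)\bigl(w(e)+2\tau_j\bigr)+2\tau_j~\le~(2k-1)(1+4\delta)\cdot w(e). \qedhere
\]
\end{proof}

For Phase 2 we use the gluing argument of \cite{ES12}.

\begin{lemma}\label{lm:interval}
Let $e=(u,v)\in E_j$, $j\ge1$, be an edge outside $H$, and suppose that $T_i$ serves level $j$. Then $T_i\cup S_i$ contains a $u$--$v$ walk of length at most $(2k-1)(1+\eps)\cdot w(e)$.
\end{lemma}
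\begin{proof}
The edge $e$ stays in the pool throughout Phase 2. Its endpoints lie in one tree $T$ of $T_i$, and $\mu_i\le\tau_j<\delta\cdot w(e)$. If $r(u)=r(v)$, then $\dist_T(u,v)\le\mu_i$ and we are done.

Otherwise the auxiliary graph has an edge of weight at most $w(e)+2\mu_i$ between $r(u)$ and $r(v)$. Its spanner joins them by a path of length at most $(2k-1)(1+\delta)(w(e)+2\mu_i)$. Each edge of this path yields a walk in $T_i\cup S_i$ with the same ends and no greater length. For a backbone edge this is a path of $T$. For a representative edge it is the source edge, extended by two paths of $T$ of length at most $\mu_i$ each. Adding the tree paths from $u$ to $r(u)$ and from $r(v)$ to $v$ gives a walk of length at most
\[
\bigl((2k-1)(1+\delta)(1+2\delta)+2\delta\bigr)\cdot w(e)~\le~(2k-1)(1+7\delta)\cdot w(e). \qedhere
\]
\end{proof}

\begin{lemma}\label{lm:stretch}
$H$ is an $f$-EFT $((2k-1)(1+\eps))$-spanner of $G$.
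\end{lemma}
\begin{proof}
It suffices to show that $\dist_{H\setminus F}(u,v)\le(2k-1)(1+\eps)\cdot w(e)$ for every edge $e=(u,v)$ that lies neither in $F$ nor in $H$. If $e$ was passed to Algorithm $\FtSp$, this follows from the guarantee of that algorithm. Otherwise $e\in E_j$ for some $j\ge1$, and $e$ was passed to a call of Procedure $\StarSp$. Let $A$ be the output of this call. If $|F\cap A|<b_j$, then Lemma \ref{lm:star} applies.

Suppose now that $|F\cap A|\ge b_j$, which includes the case $b_j=0$. The sets $Q,A,S_1,\dots,S_{2f+1}$ are pairwise disjoint. Hence an edge of $A$ lies in none of the graphs $T_i\cup S_i$, and any other edge lies in at most two of them. The number of these graphs that meet $F$ is therefore at most
\[
2(f-b_j)~<~2f+1-b_j .
\]
The right-hand side is the number of forests that serve level $j$. So for some forest $T_i$ that serves level $j$, the graph $T_i\cup S_i$ avoids $F$. Lemma \ref{lm:interval} completes the proof.
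\end{proof}

\head{2.2.2~ Number of Edges.}
Define $\Psi=\sigma+f\cdot N^{1/k}$.

\begin{lemma}\label{lm:starsize}
A call to Procedure $\StarSp$ at level $j$ returns $O(b_j\cdot N^{1+1/k})$ edges.
\end{lemma}
\begin{proof}
Assume $b_j\ge1$. An edge enters a layer only when its ends are more than $2k-1$ hops apart. Thus every layer is a simple graph of girth greater than $2k$.

Let $\nu=2|B|+|C_s|+|C_{s'}|$ be the number of vertices of a uniformly random layer. By pairwise independence, $\mathbb E[|C_s|^2]\le(pn)^2+pn$. As $pn\le N$ and $|B|\le N$, we get $\mathbb E[\nu^2]=O(N^2)$. The Moore bound and Jensen's inequality give $\mathbb E[\gamma(\nu)]=O(N^{1+1/k})$. Each edge of $A$ accounts for exactly $h$ insertions, so
\[
h\cdot|A|~\le~2^{22}\cdot b_j\cdot h\cdot\mathbb E[\gamma(\nu)]. \qedhere
\]
\end{proof}

One estimate controls both the size and the weight of the output of Phase 1.

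\begin{lemma}\label{lm:sum}
$\sum_{j\ge1}\tau_j\cdot|E_j^*|=O(\Psi\cdot L)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:starsize} and since $b_j\le3f$,
\[
|E_j^*|~\le~\sigma\cdot n_j+\left(1+\frac{n_j}N\right)\cdot O(b_j\cdot N^{1+1/k})~=~O\bigl(\Psi\cdot n_j+b_j\cdot N^{1+1/k}\bigr).
\]
For any $x>0$, the values $\tau_j$ that are smaller than $x$ sum to at most $2x$. A vertex $v$ is counted in $n_j$ only if $\tau_j<\rho(v)$, and a forest $T_i$ is counted in $b_j$ only if $\tau_j<\mu_i$. By (\ref{eq:rho}) and (\ref{eq:forests}),
\[
\sum_{j\ge1}\tau_j\cdot n_j~\le~2\sum_{v\in U}\rho(v)~\le~16L,
\qquad
\sum_{j\ge1}\tau_j\cdot b_j~\le~2\sum_{i=1}^{2f+1}\mu_i~\le~\frac{24fL}N .
\]
Hence the sum in question is $O(\Psi\cdot L+f\cdot N^{1/k}\cdot L)=O(\Psi\cdot L)$.
\end{proof}

\begin{lemma}\label{lm:edges}
$H$ has $O((g+\Psi)\cdot n)$ edges.
\end{lemma}
\begin{proof}
The preserver has $O(gn)$ edges, and $|E_0^*|\le\sigma n$. Since $\tau_j\ge L/n$, Lemma \ref{lm:sum} gives $\sum_{j\ge1}|E_j^*|=O(\Psi n)$. In Phase 2, a tree on $x$ vertices has an auxiliary graph on at most $\min\{x,N\}$ vertices, and so it contributes $O(x\cdot N^{1/k})$ edges. Thus $\sum_i|S_i|=O(f\cdot n\cdot N^{1/k})$.
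\end{proof}

\head{2.2.3~ Weight.}
We now compare $H$ with the benchmark.

\begin{lemma}\label{lm:weight}
$w(H)=O\left(1+\frac{\Psi}{\eps\cdot g}\right)\cdot\opt_g(G)$.
\end{lemma}
\begin{proof}
We have $w(E_0^*)\le\sigma n\cdot\tau_1/\delta=\sigma L/\delta$. An edge of level $j\ge1$ weighs at most $2\tau_j/\delta$, so Lemma \ref{lm:sum} gives $\sum_{j\ge1}w(E_j^*)=O(\Psi L/\delta)$.

Consider a tree $T$ in Phase 2. Its backbone edges connect all the representatives and have total weight at most $2w(T)$. Hence the auxiliary graph has at most $N$ vertices and a spanning tree of weight at most $2w(T)$. By Theorem \ref{th:light}, its spanner weighs $O(N^{1/k}/\delta)\cdot w(T)$. A source edge is lighter than its representative edge. Summing over all trees and using (\ref{eq:forests}),
\[
\sum_{i=1}^{2f+1}w(S_i)~=~O(N^{1/k}/\delta)\cdot\sum_{i=1}^{2f+1}w(T_i)~=~O(f\cdot N^{1/k}\cdot L/\delta).
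\]
Altogether $w(H)\le w(Q)+O(\Psi L/\eps)$. The lemma follows, as $L=w(Q)/g$ and $w(Q)\le2\cdot\opt_g(G)$.
\end{proof}

\head{2.2.4~ Running Time.}
We have not tried to optimize the running time, which is far from linear.

\begin{lemma}\label{lm:time}
If Algorithm $\FtSp$ runs in deterministic polynomial time, then so does Algorithm $\LightFtSp$.
\end{lemma}
\begin{proof}
The preserver and the forests are provided by Theorems \ref{th:pres} and \ref{th:pack}. At most $|E|$ levels are nonempty, and each has at most $n+1$ blocks. A call to Procedure $\StarSp$ has $O(f\cdot n^6)$ layers with $O(n)$ vertices each, and performs one breadth-first search per edge and layer. Phase 2 makes at most $(2f+1)\cdot n$ calls to Algorithm $\Greedy$.
\end{proof}

\head{2.2.5~ Summary.}
Since $N\le2n/g$, Lemmas \ref{lm:stretch}, \ref{lm:edges}, \ref{lm:weight} and \ref{lm:time} give the following theorem.

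\begin{theorem}\label{th:basic}
Let $G$ be a simple weighted graph on $n$ vertices, let $2f\le g\le n$, and let $0<\eps\le1$. Suppose that Algorithm $\FtSp$ returns at most $\sigma$ edges per vertex. Then Algorithm $\LightFtSp$ builds an $f$-EFT $((2k-1)(1+\eps))$-spanner of $G$ with $O((g+\sigma+f\cdot(n/g)^{1/k})\cdot n)$ edges and $g$-competitive lightness
\[
O\left(1+\frac{f\cdot(n/g)^{1/k}+\sigma}{\eps\cdot g}\right).
\]
It runs in deterministic polynomial time if Algorithm $\FtSp$ does.
\end{theorem}

Taking $g=2f$ and the algorithm of Theorem \ref{th:sparse}, we obtain our main result.

\begin{corollary}\label{cor:main}
Let $G$ be a simple weighted graph on $n$ vertices. For all integers $k\ge1$ and $1\le f\le n/2$, and all $0<\eps\le1$, one can compute in deterministic polynomial time an $f$-EFT $((2k-1)(1+\eps))$-spanner of $G$ with $O(f^{1-1/k}\cdot n^{1+1/k})$ edges and $2f$-competitive lightness $O(\eps^{-1}\cdot(n/f)^{1/k})$.
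\end{corollary}

\section{Variants of the Construction}

The statements in this section are existential, and concern only stretch and weight.

\subsection{First Variant (Bounds in Terms of Unweighted Graphs)}

We replace the Moore bound by $\gamma$, and $\sigma$ by the unweighted quantity $\sigma^*$ of Section 1.2. For integers $2\le x\le y$, disjoint copies of an extremal graph show that $\gamma(y)\ge\lfloor y/x\rfloor\cdot\gamma(x)$. A random $x$-vertex induced subgraph shows that $\gamma(y)\le2(y/x)^2\cdot\gamma(x)$. Hence
\begin{equation}\label{eq:beta}
\beta(x)/2~\le~\beta(y)~\le~2(y/x)\cdot\beta(x).
\end{equation}
We also need the sharper form of Theorem \ref{th:light}, due to Le and Solomon \cite{LS23} (see also \cite{BF25}). It states that every weighted graph on $x\ge 2$ vertices has a $((2k-1)(1+\delta))$-spanner of lightness $O(\beta(x)/\delta)$.

We make two changes to the algorithm. In Phase 2 we use the spanners just mentioned. In Phase 1 we use narrow weight classes, as in the first variant of \cite{ES12}. Consider a call to Algorithm $\FtSp$ on $n'$ vertices, and let $W$ be the upper end of the weight range of its level. Split its edges according to the ranges $(W(1+\delta)^{-a-1},\,W(1+\delta)^{-a}]$, $a\ge0$. For each range, ignore the weights and take an $f$-EFT $(2k-1)$-spanner with at most $\sigma^*\cdot n'$ edges.

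\head{Stretch.}
A modified call returns an $f$-EFT spanner of stretch $(2k-1)(1+\delta)$, which suffices in Lemma \ref{lm:stretch}. The rest of Section 2.2.1 is unchanged.

\head{Weight.}
A modified call returns edges of total weight at most
\[
\sigma^*\cdot n'\cdot W\cdot\sum_{a\ge0}(1+\delta)^{-a}~\le~(2\sigma^*/\delta)\cdot n'\cdot W .
\]
Lemmas \ref{lm:sum} and \ref{lm:weight} charged $\sigma\cdot n'\cdot W$ for this call, so $\sigma$ is replaced by $2\sigma^*/\delta$.

Assume $N\ge2$. In Lemma \ref{lm:starsize} we have $\gamma(\nu)\le(1+2\nu^2/N^2)\cdot\gamma(N)$, and hence $\mathbb E[\gamma(\nu)]=O(N\cdot\beta(N))$. By (\ref{eq:beta}), every spanner built in Phase 2 has lightness $O(\beta(N)/\delta)$. These are the only two sources of the factor $N^{1/k}$ in the weight bound, so it is replaced by $\beta(N)$. We have proved the following.

\begin{theorem}\label{th:unw}
Let $2f\le g<n$ and $0<\eps\le1$. Every simple weighted graph on $n$ vertices has an $f$-EFT $((2k-1)(1+\eps))$-spanner with $g$-competitive lightness
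\[
O\left(1+\frac{f\cdot\beta(\lceil n/g\rceil)}{\eps\cdot g}+\frac{\sigma^*}{\eps^2\cdot g}\right).
\]
\end{theorem}

\subsection{Second Variant (Multigraphs and Restricted Families)}

With parallel edges, many short edges need not lead to many neighbors, so the stars are of no use. What remains is the combination of peeling with forest packing, which loses nothing in the stretch.

Let $\mathcal G$ be a family of graphs that is closed under taking subgraphs. Suppose that every member, with any weights, has a $t$-spanner of lightness at most $\lambda$. Let $G$ be a weighted multigraph whose underlying simple graph is in $\mathcal G$. Take an optimal $g$-preserver $Q$ and the forests $T_1,\dots,T_{2f+1}$ as before, and initialize the pool to $R$. For $i=1,\dots,2f+1$, let $H_i$ be a $t$-spanner of lightness at most $\lambda$ for the union of $T_i$ and the pool. (To find it, keep only a lightest edge in each parallel class.) Then remove the edges of $H_i$ from the pool. Return $H=Q\cup\bigcup_iH_i$.

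\head{Stretch.}
Every edge lies in at most two of the graphs $H_i$, so any $f$ faults miss one of them. An edge $e$ outside $H$ never leaves the pool. Hence every $H_i$ joins its endpoints by a path of length at most $t\cdot w(e)$.

\head{Weight.}
The forest $T_i$ connects the endpoints of all pool edges, so $w(H_i)\le\lambda\cdot w(T_i)$. The first inequality in (\ref{eq:forests}) now gives the following theorem.

\begin{theorem}\label{th:multi}
For $G$, $t$ and $\lambda$ as above and any $g\ge2f$, the multigraph $G$ has an $f$-EFT $t$-spanner with $g$-competitive lightness at most $1+2\lambda\cdot\frac{2f+1}{g+1}$. For $g=2f$ this is $1+2\lambda$.
\end{theorem}

For example, planar graphs have $(1+\eps)$-spanners of lightness $O(1/\eps)$ \cite{ADDJS93}. So planar multigraphs have $f$-EFT $(1+\eps)$-spanners with $2f$-competitive lightness $O(1/\eps)$, for every $f$.

\section{Matching Lower Bounds}

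Let $\Lambda(n,f,g,t)$ be the supremum, over simple weighted $n$-vertex graphs with at least one edge, of the least $g$-competitive lightness of an $f$-EFT $t$-spanner. Smaller examples can be padded with isolated vertices. A single edge shows that $\Lambda\ge1$.

For $g=\Theta(f)$, the bound in the next lemma is due to \cite{BDKW25}. We include a proof that covers general $g$.

\begin{lemma}\label{lm:lb1}
If $2f\le g\le n/4$ and $t<2k+1$, then $\Lambda(n,f,g,t)=\Omega\bigl(\frac fg\cdot\beta(\lceil n/g\rceil)\bigr)$.
\end{lemma}
\begin{proof}
Let $x=\lfloor n/(g+2)\rfloor\ge2$. Take a bipartite graph $J$ on $x$ vertices with at least $\gamma(x)/2$ edges and girth greater than $2k$. Its girth is then at least $2k+2$. Replace each vertex of $J$ by a clique on $g+2$ vertices, and each edge of $J$ by a perfect matching of unit-weight edges between the two cliques. Give the clique edges positive weights that sum to $1$ over all cliques. Call the resulting graph $G$.

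The cliques, together with the matchings of a spanning forest of $J$, form a $(g+1)$-edge-connected spanning subgraph of each component of $G$. Hence $\opt_g(G)\le(g+2)\cdot x$.

Suppose that a spanner keeps at most $f$ edges of some matching, and let these edges fail. Another edge of this matching survives in $G$. Any surviving spanner path between its endpoints projects to a walk in $J$ that joins the ends of the corresponding edge without using it. Such a path has length at least $2k+1>t$. Therefore an $f$-EFT $t$-spanner keeps more than $f$ edges of every matching. Its $g$-competitive lightness is at least $\frac{f+1}{2(g+2)}\cdot\beta(x)$. Since $x\le\lceil n/g\rceil\le8x$, the lemma follows from (\ref{eq:beta}).
\end{proof}

\begin{lemma}\label{lm:lb2}
If $t<2k$, then $\Lambda(n,f,g,t)\ge\sigma^*/(g+1)$.
\end{lemma}
\begin{proof}
By the definition of $\sigma^*$, there is an unweighted graph on some $n'\le n$ vertices in which every $f$-EFT $(2k-1)$-spanner has at least $\sigma^*\cdot n'$ edges. An $f$-EFT $t$-spanner of this graph joins the ends of each surviving edge by a surviving path of integer length less than $2k$. So it is an $f$-EFT $(2k-1)$-spanner. By the remark after Theorem \ref{th:pres}, the graph has a $g$-preserver of weight at most $(g+1)\cdot n'$.
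\end{proof}

Together with Theorem \ref{th:unw}, these two lemmas determine $\Lambda$.

\begin{theorem}\label{th:tight}
Let $0<\eps<\frac1{2k-1}$ and $t=(2k-1)(1+\eps)$. For all $2f\le g\le n/4$,
\[
\Lambda(n,f,g,t)~=~\Theta\left(1+\frac{f\cdot\beta(\lceil n/g\rceil)+\sigma^*(n,f,k)}{g}\right),
\]
where the hidden constants depend only on $\eps$.
\end{theorem}

Known bounds on $\sigma^*$ make this explicit. Theorem \ref{th:sparse} gives $\sigma^*=O(f\cdot(n/f)^{1/k})$. For fixed odd $k\ge3$ we have $\sigma^*=O(f^{1/2-1/(2k)}\cdot n^{1/k}+f)$ \cite{BDR22}, and the girth conjecture implies $\sigma^*=\Omega(f^{1/2-1/(2k)}\cdot n^{1/k})$ \cite{BDPV18}.

\begin{corollary}
Fix $k$, $\eps$ and $t$ as in Theorem \ref{th:tight}, and assume the girth conjecture for $k$ (no assumption is needed for $k=1,2,3,5$). Let $2f\le g\le n/4$.
\begin{enumerate}
\item If $g=O(f)$, then $\Lambda(n,f,g,t)=\Theta((n/f)^{1/k})$.
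\item If $k\ge3$ is odd, then
\[
\Lambda(n,f,g,t)~=~\Theta\left(1+\frac{f\cdot(n/g)^{1/k}+f^{1/2-1/(2k)}\cdot n^{1/k}}{g}\right).
\]
\end{enumerate}
\end{corollary}

Finally, Theorem \ref{th:multi} is tight for the family of all $n$-vertex graphs. In particular, the factor $f^{-1/k}$ is not attainable in multigraphs.

\begin{lemma}\label{lm:lbmulti}
Suppose that every $t$-spanner of some weighted $n$-vertex graph has lightness at least $\lambda$. Then there is an $n$-vertex multigraph in which every $f$-EFT $t$-spanner has $g$-competitive lightness at least $\lambda\cdot\frac{f+1}{g+1}$.
\end{lemma}
\begin{proof}
Let $J$ be the greedy $t$-spanner of the given graph. It contains a minimum spanning forest $M$, and $w(J)\ge\lambda\cdot w(M)$. Every cycle of $J$ weighs more than $t+1$ times its heaviest edge \cite{ENS15}. Replace each edge of $J$ by $g+1$ parallel copies. The copies of $M$ form a $g$-preserver of weight $(g+1)\cdot w(M)$.

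Suppose that a spanner keeps at most $f$ copies of an edge $e$, and let them fail. Another copy survives in the multigraph, while the ends of $e$ are at distance greater than $t\cdot w(e)$ in what remains of the spanner. So every $f$-EFT $t$-spanner weighs at least $(f+1)\cdot w(J)$.
\end{proof}

\end{document}
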